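# Sacks's embedding problem for the enumeration degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sacks conjectured that every locally countable partial order of size continuum embeds into the Turing degrees. We prove in ZFC that the corresponding statement for the enumeration degrees is true. More generally, every locally countable distributive upper semilattice of size at most continuum embeds with joins preserved, and ZFC does not prove this without distributivity. For well-founded Borel orders the embedding can be taken Borel, which for the Turing degrees fails already at height three. The proof treats sets as points of the $\omega$-power of the Sierpiński space and exploits the specialization order of that space.

## 1. Introduction

### 1.1. Context

A partial order is *locally countable* if each element has only countably many predecessors. The Turing degrees $\mathcal D_T$ and the enumeration degrees $\mathcal D_e$ are locally countable and have size continuum. In 1963 Sacks [16] conjectured that every locally countable partial order of size at most continuum embeds into $\mathcal D_T$. He had proved this for orders of size $\aleph_1$, hence under CH, and for orders in which each element has finitely many predecessors [15]. Kumar and Raghavan [9] and Higuchi and Lutz [5] added the orders of height two.

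Since $\mathcal D_T$ embeds into $\mathcal D_e$, the conjecture has a weaker form: *does every such order embed into the enumeration degrees?* We answer this question positively. We have not found it posed separately in print. The only earlier results on it that we know are those inherited from $\mathcal D_T$, and these do not cover height three in ZFC. The conjecture for $\mathcal D_T$ itself is not decided here.

Two obstacles are known for $\mathcal D_T$. Groszek and Slaman [4] showed that a maximal independent set of degrees can consistently have size less than continuum, so a transfinite recursion may get stuck. Higuchi and Lutz [5], using a coding theorem of Lutz and Siskind [12], found an order of height three whose first level cannot be mapped onto a set containing a perfect set. For the many-one degrees, in contrast, Ershov [3] and Palyutin [14] obtained a positive answer in ZFC. Their theorem does not control reductions other than many-one reductions.

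Our topological setting is that of Kihara, Ng and Pauly [7], who regard enumeration degrees as degrees of points in non-metrizable spaces, continuing Kihara and Pauly [8]. They show that a failure of separation axioms limits what a point can compute. Two devices in our proof have counterparts in their work.

- A reduction is monotone in the specialization order. They use this for the lower reals [7, Section 7.1].
- An oracle can be replaced by the largest set compatible with a finite amount of information about it. They use this for the cocylinder space [7, Section 7.2].

In [7] these devices control the degrees below one point. We combine them to control the reductions among continuum many points at once. The family we obtain is closed under countable upper bounds, which is what the embedding problem requires.

### 1.2. Summary

All of the following are theorems of ZFC, except for the consistency result.

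- Every locally countable partial order of size at most continuum embeds into $\mathcal D_e$ (Theorem 5.6).
- Every locally countable distributive upper semilattice of size at most continuum embeds into $\mathcal D_e$ with joins preserved (Theorem 5.4).
- Consistently, some locally finite lattice of size continuum has no join-preserving embedding into $\mathcal D_e$ (Proposition 5.5).
- Every well-founded locally countable Borel partial order has a Borel embedding into enumeration reducibility (Theorem 5.8).
- The degrees in these embeddings can be chosen to bound no nonzero cototal degree, and no nonzero degree of a point in countably many given Hausdorff spaces (Theorem 5.9).

### 1.3. Structure of the article

Section 3 states and discusses the results. Section 4 constructs the family of points and an invariant of their degrees. Section 5 restates and proves the results, and theorem numbers refer to that section. Section 6 lists some questions.

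## 2. Preliminaries

### 2.1. Notations

We write $A^{\mathsf c}$ for the complement of $A\subseteq\omega$, and $A\oplus B=\{2i:i\in A\}\cup\{2i+1:i\in B\}$. We write $A\subseteq^*B$ if $A\setminus B$ is finite. The set $\omega\times\omega$ is identified with $\omega$ by a computable pairing, and $\mathfrak c=2^{\aleph_0}$.

An *ideal on $\omega$* always contains the finite sets and may be improper. The ideal generated by a family $\mathcal F$ is $\langle\mathcal F\rangle$, and $\bigvee_i\mathcal I_i=\langle\bigcup_i\mathcal I_i\rangle$.

### 2.2. General topology and enumeration degrees

Let $\mathbb S$ be the Sierpiński space. We identify $\mathcal P(\omega)$ with $\mathbb S^\omega$, so the specialization order is inclusion. An *enumeration operator* is a c.e. set $\Gamma$ of pairs $\langle n,F\rangle$ with $F$ finite, acting by
$$\Gamma(B)=\{n:(\exists F\subseteq B)\ \langle n,F\rangle\in\Gamma\}.$$
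It is a continuous map on $\mathbb S^\omega$: it is monotone, and each element of $\Gamma(B)$ depends on a finite subset of $B$. Let $(\Gamma_e)_{e\in\omega}$ list these operators. Then $A\le_eB$ means that $A=\Gamma_e(B)$ for some $e$. Many-one reducibility $\le_m$ implies $\le_e$.

As in [7], a *represented cb$_0$ space* is a $T_0$ space $\mathcal X$ with an enumerated subbasis $(\beta_n)_{n\in\omega}$. The degree of a point $x$ is the enumeration degree of $\mathrm{Nbase}(x)=\{n:x\in\beta_n\}$. A set $A$ is *cototal* if $A\le_eA^{\mathsf c}$, and a degree is cototal if it contains such a set [2]. The total degrees, which form the copy of $\mathcal D_T$ in $\mathcal D_e$, are cototal.

### 2.3. Upper semilattices

Our upper semilattices have a least element $0$, and homomorphisms preserve $0$ and $\vee$. An *ideal* of an upper semilattice is a nonempty subset closed downward and under $\vee$.

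An upper semilattice is *distributive* if $a\le b\vee c$ implies that $a=b'\vee c'$ for some $b'\le b$ and $c'\le c$. The same then holds for longer finite joins. In this case the ideal generated by two ideals $I$ and $J$ is $\{a\vee c:a\in I,\ c\in J\}$.

## 3. Embeddings into the enumeration degrees

### 3.1. Partial orders

Our main result identifies the suborders of $\mathcal D_e$.

**Theorem (Theorem 5.6).** *Let $P$ be a locally countable partial order with $|P|\le\mathfrak c$. There are sets $A_p\subseteq\omega$, for $p\in P$, such that*
$$p\le q\ \Longrightarrow\ A_p\le_mA_q,\qquad p\not\le q\ \Longrightarrow\ A_p\not\le_eA_q.\tag{$\ast$}$$

The same sets therefore give an embedding for every reducibility between $\le_m$ and $\le_e$, such as positive reducibility and singleton reducibility.

Under CH, $\mathcal D_e$ embeds into $\mathcal D_T$; see [1] and the discussion in [11]. Without CH, this one instance of Sacks's conjecture carries all of its strength.

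**Corollary (Corollary 5.7).** *Sacks's conjecture holds if and only if the partial order $\mathcal D_e$ embeds into $\mathcal D_T$.*

### 3.2. Upper semilattices

By the theorem of Ershov and Palyutin, every locally countable distributive upper semilattice of size at most $\mathfrak c$ is isomorphic to an ideal of the many-one degrees (see [13, Chapter VI]). All of these semilattices also occur in $\mathcal D_e$.

**Theorem (Theorem 5.4).** *Let $L$ be a locally countable distributive upper semilattice with $|L|\le\mathfrak c$. There are sets $A_a$, for $a\in L$, such that $A_{a\vee b}\equiv_mA_a\oplus A_b$, and such that $A_a\le_eA_b$ implies $a\le b$.*

In particular, the upper semilattice of many-one degrees embeds into $\mathcal D_e$.

Under CH distributivity is unnecessary for an embedding into $\mathcal D_e$, by Abraham and Shore [1]. In ZFC it cannot simply be omitted. The analogous observation for $\mathcal D_T$ is due to Groszek and Slaman [4].

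**Proposition (Proposition 5.5).** *It is consistent with ZFC that some locally finite lattice of size $\mathfrak c$ has no join-preserving embedding into $\mathcal D_e$.*

### 3.3. Borel embeddings

Higuchi and Lutz [5] proved that every locally countable Borel partial order of height two has a Borel embedding into Turing reducibility, and that some such order of height three has none. For enumeration reducibility no height is an obstacle.

**Theorem (Theorem 5.8).** *Let $P$ be a well-founded locally countable Borel partial order. There is a Borel map $p\mapsto A_p$ satisfying $(\ast)$.*

### 3.4. Quasi-minimality

Kihara, Ng and Pauly showed that the cototal degrees are exactly the degrees of points in computably $G_\delta$ spaces [7, Section 3.8]. Our embeddings avoid these spaces, and any countable list of Hausdorff spaces.

**Theorem (Theorem 5.9).** *Let $\mathcal T$ be a countable collection of represented Hausdorff cb$_0$ spaces. The sets in Theorems 5.4, 5.6 and 5.8 can be chosen so that the following holds. If $A$ is enumeration reducible to one of them, and $A$ is cototal or equals $\mathrm{Nbase}(x)$ for some $x\in\mathcal X\in\mathcal T$, then $A$ is c.e.*

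## 4. Processes and traces

Our points are subsets of $\omega\times\omega$. For a pair $(i,m)$ we call $i$ its *column* and $m$ its *position*. A missing pair is called a *hole*. Each point is specified in rounds by a process, which says which columns have been opened so far and which columns have a hole in the current round. Column $0$ is never used.

### 4.1. Processes

A *state* is a pair $x=(V,H)$ of computable subsets of $\omega\setminus\{0\}$. Let $\mathcal C$ be the countable set of states, and let $o=(\emptyset,\emptyset)$. A *relabeling* is a computable function $r:\omega\to\omega$ with $r(0)=0$. Put
$$r^*(V,H)=(r^{-1}[V],\,r^{-1}[H]),\qquad (V,H)\oplus(V',H')=(V\oplus V',\,H\oplus H').$$

List the relabelings as $r_0,r_1,\dots$. Fix finite sets $\mathcal C_0\subseteq\mathcal C_1\subseteq\cdots$ with union $\mathcal C$ such that $x\oplus y$ and $r_k^*x$ belong to $\mathcal C_{s+1}$ whenever $x,y\in\mathcal C_s$ and $k\le s$. Let $\|x\|$ be the least $s$ with $x\in\mathcal C_s$. Then
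$$\|x\oplus y\|\le\max(\|x\|,\|y\|)+1,\qquad \|r_k^*x\|\le\|x\|+k+1.\tag{1}$$

**Definition 4.1.** A *process* is a sequence $u$ of states $u(s)=(V^u_s,H^u_s)$ such that
$$V^u_0\subseteq V^u_1\subseteq\cdots\qquad\text{and}\qquad s-\|u(s)\|\to\infty.$$
We write $u\preceq v$ if there is a relabeling $r$ such that $u(s)=r^*v(s)$ for all but finitely many $s$. We write $u\equiv v$ if $u\preceq v\preceq u$.

A process need not be computable. We apply operations on states to processes termwise, and write $o$ also for the constant process. For computable $R\subseteq\omega$, let $u\upharpoonright R$ have the terms $(V^u_s\cap R,\,H^u_s\cap R)$. We say that *round $s$ sees $u$* if $u(0),\dots,u(s)\in\mathcal C_s$.

**Observation 4.2.**

1. *If $u$ and $v$ are processes, so are $r^*u$, $u\oplus v$ and $u\upharpoonright R$.*
2. *The relation $\preceq$ is a quasi-order with least element $o$ and join $\oplus$.*
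3. *For computable $R$ and $R'$ we have $u\upharpoonright(R\cup R')\equiv(u\upharpoonright R)\oplus(u\upharpoonright R')$.*
4. *Each process is seen by all but finitely many rounds.*

*Proof.* We have $u\upharpoonright R=r^*u$, where $r$ is the identity on $R$ and $0$ elsewhere. So the first item follows from (1).

Relabelings are closed under composition, and the constant relabeling $0$ shows that $o$ is least. The maps $i\mapsto2i$ and $i\mapsto2i+1$, for $i>0$, show that $u,v\preceq u\oplus v$. If $r$ and $r'$ witness $u\preceq w$ and $v\preceq w$, then the map $2i\mapsto r(i)$, $2i+1\mapsto r'(i)$ witnesses $u\oplus v\preceq w$.

In the third item, $\succeq$ is now clear. For $\preceq$, send $i>0$ to $2i$ if $i\in R$, to $2i+1$ if $i\in R'\setminus R$, and to $0$ otherwise.

The last item holds because $\|u(t)\|\le t$ for all but finitely many $t$. ∎

Let $\mathcal A$ be the upper semilattice of processes modulo $\equiv$.

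**Definition 4.3.** For a process $u$, put $Z_s(u)=\{t:H^u_t\cap V^u_s\ne\emptyset\}$. The *trace* of $u$ is the ideal
$$\mathrm{Tr}(u)=\langle Z_s(u):s\in\omega\rangle.$$

Thus $Z_s(u)$ is the set of rounds in which a hole appears in a column opened by round $s$. These sets increase with $s$.

**Observation 4.4.** *If $u\preceq v$, then $\mathrm{Tr}(u)\subseteq\mathrm{Tr}(v)$. Moreover, $\mathrm{Tr}(u\oplus v)=\mathrm{Tr}(u)\vee\mathrm{Tr}(v)$.*

*Proof.* Let $r$ witness $u\preceq v$. For large $s$ and $t$, if $i\in H^u_t\cap V^u_s$, then $r(i)\in H^v_t\cap V^v_s$. Hence $Z_s(u)\subseteq^*Z_s(v)$ for large $s$. The second assertion follows from $Z_s(u\oplus v)=Z_s(u)\cup Z_s(v)$. ∎

So $\mathrm{Tr}$ is defined on $\mathcal A$. Countably many processes can be combined by opening their columns late enough, in the manner of Spector's construction of exact pairs [17].

**Lemma 4.5.** *Every sequence $(u_n)_{n\in\omega}$ of processes has a sum $w$, together with processes $w[S]$ for computable $S\subseteq\omega$, such that $w[\omega]=w$ and:*

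- *(a) $w[\{n\}]\equiv u_n$;*
- *(b) $w[S\cup S']\equiv w[S]\oplus w[S']$;*
- *(c) $\mathrm{Tr}(w[S])=\bigvee_{n\in S}\mathrm{Tr}(u_n)$;*
- *(d) $w[S]=w[S']$ if $u_n=o$ for all $n\in S\mathbin{\triangle}S'$.*

*The sum is a Borel function of $(u_n)_{n\in\omega}$, where $\mathcal C$ is discrete.*

*Proof.* Let $w_k(s)$ be the state whose first component is $\{2^n(2i+1):n\le k,\ i\in V^{u_n}_s\}$ and whose second component is defined in the same way from the sets $H^{u_n}_s$. The sequence $w_k$ is a relabeling of $u_0\oplus\cdots\oplus u_k$, so it is a process.

Let $t_k$ be the least number exceeding $t_0,\dots,t_{k-1}$ such that $\|w_k(s)\|\le s-k$ for all $s\ge t_k$. Put $w(s)=o$ for $s<t_0$, and $w(s)=w_k(s)$ for $t_k\le s<t_{k+1}$. Then $w$ is a process, and it depends on $(u_n)$ in a Borel way. Define
$$w[S]=w\upharpoonright\{2^n(2i+1):n\in S,\ i\in\omega\}.$$

For $s\ge t_n$, the state $w[\{n\}](s)$ is a copy of $u_n(s)$ under the map $i\mapsto2^n(2i+1)$. This gives (a). Item (b) is Observation 4.2(3), and (d) is immediate. Finally, $Z_s(w[S])$ agrees on $[s,\infty)$ with the finite union $\bigcup\{Z_s(u_n):n\in S,\ t_n\le s\}$, which gives (c). ∎

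### 4.2. Processes as points

**Definition 4.6.** A *schedule* is a partition of the set $\omega$ of positions into sets $T$ and $U$ with $0\in U$, finite (possibly empty) sets $M_s$, and singletons $\{\ell_s\}$, for $s\in\omega$. Given a schedule, the *point of a process* $u$ is
$$E(u)=(\omega\times T)\ \cup\ \bigcup_s\,(V^u_s\times M_s)\ \cup\ \bigcup_s\,\bigl((\omega\setminus H^u_s)\times\{\ell_s\}\bigr).$$

At a position in $T$ no column has a hole, and at a position in $U$ every column has one. At $\ell_s$ the holes are in the columns of $H^u_s$. At a position in $M_s$ they are in the columns not yet opened. The schedule will not be computable, but a relabeling does not need to know it.

**Observation 4.7.** *For any schedule, $u\preceq v$ implies $E(u)\le_mE(v)$. Moreover, $E(u\oplus v)\equiv_mE(u)\oplus E(v)$.*

*Proof.* Suppose that $u(s)=r^*v(s)$ for $s\ge s_0$, and let $F$ be the finite set $\bigcup_{s<s_0}(M_s\cup\{\ell_s\})$. For $m\notin F$,
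$$(i,m)\in E(u)\iff(r(i),m)\in E(v).$$
The set $E(u)\cap(\omega\times F)$ is computable, because states consist of computable sets. Since $(0,\ell_0)\in E(v)$ and $(0,0)\notin E(v)$, we obtain $E(u)\le_mE(v)$.

For the second assertion, column $2i$ of $E(u\oplus v)$ is column $i$ of $E(u)$, and column $2i+1$ is column $i$ of $E(v)$. ∎

### 4.3. The trace is a degree invariant

We now build a schedule for which the degree of $E(u)$ determines $\mathrm{Tr}(u)$. The idea is as follows. Suppose that an operator sends $E(v)$ to $E(u)$ and produces a hole at a late position where the columns of $v$ opened so far have none. By monotonicity, it still produces that hole if we put holes in all the other columns. So we can provoke a hole at a position in $M_s$, where the opened columns of $E(u)$ must have none.

As in Sacks's construction of an independent perfect set [15], each round deals with all of the finitely many possible pasts.

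**Construction.** We assign the positions in increasing order, beginning with $0\in U$. At each moment, $N$ denotes the least unassigned position. In round $s$ we assign positions only to $T$, $U$, $M_s$ and $\{\ell_s\}$.

Let $\tau=(\tau(0),\dots,\tau(s))$ be a sequence of states. At any moment of round $s$, the formula of Definition 4.6 applied to $\tau$ defines a computable set $B_\tau\subseteq\omega\times[0,N)$. Whatever we do later, every process $v$ beginning with $\tau$ will satisfy $B_\tau=E(v)\cap(\omega\times[0,N))$.

Put $\top_n=\omega\times[n,\infty)$. Then $B_\tau\cup\top_N$ is the largest set agreeing with $B_\tau$ below position $N$. By monotonicity, every $v$ beginning with $\tau$ satisfies
$$\Gamma_e(E(v))\subseteq\Gamma_e(B_\tau\cup\top_N).\tag{2}$$

We use two moves.

- *Raising for $F$.* Let $F$ be a finite subset of $\Gamma_e(B_\tau\cup\top_N)$. By continuity, $F\subseteq\Gamma_e(B_\tau\cup(\omega\times[N,n)))$ for some $n>N$. Assign $[N,n)$ to $T$. This secures $F\subseteq\Gamma_e(E(v))$ for all $v$ beginning with $\tau$.
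- *Lowering until $n$.* Assign $[N,n)$ to $U$. This secures $\Gamma_e(E(v))\subseteq\Gamma_e(B_\tau\cup\top_n)$ for all $v$ beginning with $\tau$.

Round $s$ starts by setting $\ell_s=N$. It then goes through the finitely many pairs $(e,\tau)$ with $e\le s$ and $\tau\in\mathcal C_s^{\,s+1}$, and performs the following two steps for each pair. The values of $N$ and $B_\tau$ are updated after every action.

*Step 1.* Let $V$ be the first component of $\tau(s)$. For each state $(V',H')\in\mathcal C_s$ in turn, ask whether there are $j\in V'$ and $m,n$ with $N\le m<n$ such that
$$(j,m)\notin\Gamma_e\bigl(B_\tau\cup(V\times\{m\})\cup\top_n\bigr).\tag{3}$$
If so, choose one such triple $(j,m,n)$. Assign $m$ to $M_s$ and the rest of $[N,n)$ to $U$.

*Step 2.* Raise for the finite set $\Gamma_e(B_\tau\cup\top_N)\cap([0,s]\times[0,s])$.

Each round assigns a nonempty finite set of positions, so the result is a schedule. The next two proofs remain valid if finitely many further raising and lowering moves are inserted into each round.

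**Lemma 4.8.** *For every process $v$ and every $e$, we have $\Gamma_e(E(v))=\bigcap_n\Gamma_e(E(v)\cup\top_n)$.*

*Proof.* The inclusion $\subseteq$ is monotonicity. Let $(j,m)$ belong to the right-hand side. Choose a round $s\ge e,j,m$ that sees $v$, and let $\tau=(v(0),\dots,v(s))$. At Step 2 for $(e,\tau)$ we have $B_\tau\cup\top_N=E(v)\cup\top_N$. So $(j,m)$ lies in the set for which we raise, and hence in $\Gamma_e(E(v))$. ∎

**Theorem 4.9.** *For all processes $u$ and $v$, if $E(u)\le_eE(v)$, then $\mathrm{Tr}(u)\subseteq\mathrm{Tr}(v)$.*

*Proof.* Let $E(u)=\Gamma_e(E(v))$, and let $s\ge e$ be a round that sees both $u$ and $v$. We show that $Z_s(u)\subseteq Z_s(v)\cup[0,s]$. Since this applies to all large $s$, the theorem follows.

Suppose instead that $t>s$ and $t\in Z_s(u)\setminus Z_s(v)$. Then there is $j\in H^u_t\cap V^u_s$, while $H^v_t\cap V^v_s=\emptyset$. Let $\tau=(v(0),\dots,v(s))$. Consider the moment of round $s$ at which Step 1 for $(e,\tau)$ treats the state $u(s)$. At this moment $V=V^v_s$ and $V'=V^u_s$.

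We first check that the question has a positive answer. Put $m=\ell_t$, so that $m\ge N$. Since $j\in H^u_t$, we have $(j,m)\notin E(u)=\Gamma_e(E(v))$. By Lemma 4.8, there is $n>m$ with $(j,m)\notin\Gamma_e(E(v)\cup\top_n)$. Since $H^v_t\cap V=\emptyset$, we have $V\times\{m\}\subseteq E(v)$. Therefore
$$B_\tau\cup(V\times\{m\})\cup\top_n\subseteq E(v)\cup\top_n,$$
and (3) holds by monotonicity.

The construction therefore chose some triple $(j',m',n')$ satisfying (3), with $j'\in V^u_s$. It put $m'$ into $M_s$ and the rest of $[N,n')$ into $U$. Consequently
$$E(v)\subseteq B_\tau\cup(V\times\{m'\})\cup\top_{n'}.$$
By (3) and monotonicity, $(j',m')\notin\Gamma_e(E(v))=E(u)$. But $(j',m')\in V^u_s\times M_s\subseteq E(u)$, a contradiction. ∎

## 5. Proofs for Section 3

### 5.1. Upper semilattices

By Section 4, it is enough to find a homomorphism from $L$ to $\mathcal A$ under which distinct elements have distinct traces. We extend it over one countable principal ideal at a time. This pattern of amalgamation is that of Ershov [3] and Palyutin [14]. The first lemma supplies new material for a step, and the second extends the old material without adding to its traces.

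**Lemma 5.1.** *Let $J$ be a countable upper semilattice, $K$ an ideal of $J$, and $X\subseteq\omega$ an infinite set. There are a homomorphism $\gamma:J\to\mathcal A$ and sets $X_c\subseteq X$, for $c\in J$, such that:*

1. *$\mathrm{Tr}(\gamma(c))=\langle X_c\rangle$ and $X_{c\vee d}=X_c\cup X_d$;*
2. *$\gamma(c)=0$ and $X_c=\emptyset$ for $c\in K$;*
3. *if $X_c\subseteq^*X_d$, then $c\le d\vee k$ for some $k\in K$.*

*Proof.* Put $F_c=\{d\in J:(\forall k\in K)\ c\not\le d\vee k\}$. Then $F_{c\vee d}=F_c\cup F_d$, and $F_c=\emptyset$ for $c\in K$. Since $d\notin F_d$, the inclusion $F_c\subseteq F_d$ implies that $c\le d\vee k$ for some $k\in K$.

The sets $F_c$ generate a countable Boolean algebra of subsets of $J$. It embeds into the algebra of computable subsets of $\omega\setminus\{0\}$, because that algebra has an atomless subalgebra. Let $R_c$ be the image of $F_c$.

Let $(i_n)_{n\in\omega}$ list each positive integer infinitely often. Choose $s_0<s_1<\cdots$ in $X$ with $\|(\omega\setminus\{0\},\{i_n\})\|\le s_n-n$. Define a process $z$ by setting $V^z_s=\omega\setminus\{0\}$ for all $s$, $H^z_{s_n}=\{i_n\}$ for all $n$, and $H^z_s=\emptyset$ for all other $s$.

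Let $\gamma(c)$ be the class of $z\upharpoonright R_c$, and put $X_c=\{s_n:i_n\in R_c\}$. By Observation 4.2(3), $\gamma$ is a homomorphism. We have $Z_s(z\upharpoonright R_c)=X_c$ for every $s$, and the first two items follow. Finally, $X_c\subseteq^*X_d$ implies $R_c\subseteq R_d$, which gives the third. ∎

**Lemma 5.2.** *Let $J$ be a countable distributive upper semilattice and $K$ an ideal of $J$. For $c\in J$ put $K_c=\{b\in K:b\le c\}$. Every homomorphism $f:K\to\mathcal A$ extends to a homomorphism $g:J\to\mathcal A$ such that*
$$\mathrm{Tr}(g(c))=\bigvee_{b\in K_c}\mathrm{Tr}(f(b))\qquad(c\in J).$$

*Proof.* Write $J=\{c_0,c_1,\dots\}$, allowing repetitions. Let $D_m$ be the finite subsemilattice generated by $0,c_0,\dots,c_m$. Let $k_m$ be the greatest element of $K\cap D_m$, and put $\Delta_m=\{d\in D_m:d\ge k_m\}$. For $d\in\Delta_m$, consider the ideal
$$K_{m,d}=\{b\in K:b\le x\text{ for every }x\in D_m\text{ with }x\not\le d\}.$$
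If $c\in D_m$ and $c\not\le d$, then $K_{m,d}\subseteq K_c$.

**Claim.** *For each $c\in D_m$ there is $b_{m,c}\in K_c$ such that $K_c$ is generated, as an ideal, by $b_{m,c}$ and the ideals $K_{m,d}$ with $d\in\Delta_m$ and $c\not\le d$.*

For each $y\in D_m$ with $c\le y\vee k_m$, distributivity gives an element $b\le c$ with $b\le k_m$ and $c\le y\vee b$. Let $b_{m,c}\in K_c$ be the join of one such element for each $y$. Then
$$y\in D_m\text{ and }c\le y\vee k_m\quad\Longrightarrow\quad c\le y\vee b_{m,c}.\tag{4}$$

Let $I\subseteq K_c$ be the ideal described in the claim. We show that each $b\in K_c$ lies in $I$, by induction on the size of $Q(b)=\{x\in D_m:b\not\le x\}$. Put $y=\bigvee Q(b)$ and $d=y\vee k_m\in\Delta_m$.

Suppose first that $c\not\le d$. Any $x\in D_m$ with $x\not\le d$ lies outside $Q(b)$, so $b\le x$. Hence $b\in K_{m,d}\subseteq I$.

Suppose next that $c\le d$. By (4), $b\le y\vee b_{m,c}$. By distributivity,
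$$b=b'\vee\bigvee_{x\in Q(b)}b_x,\qquad\text{where }b'\le b_{m,c}\text{ and }b_x\le x.$$
Each $b_x$ lies in $K_c$ and satisfies $Q(b_x)\subseteq Q(b)\setminus\{x\}$. By induction $b_x\in I$, and so $b\in I$. This proves the claim.

*Choice of generators.* Fix $m$. By the claim, we can choose elements $a_{m,d}\in K_{m,d}$, for $d\in\Delta_m$, with the following property. For every $c\in D_m$, the element
$$b_{m,c}\vee\bigvee\{a_{m,d}:d\in\Delta_m,\ c\not\le d\}$$
lies above $b_{m+1,c}$ and above those of $c_0,\dots,c_m$ that belong to $K_c$. Indeed, these are finitely many requirements, and each $K_{m,d}$ is closed under joins.

Let $l(c)$ be the least $l$ with $c=c_l$. By induction on $m\ge l(c)$, the ideal generated by
$$b_{l(c),c}\quad\text{and}\quad\{a_{m,d}:m\ge l(c),\ d\in\Delta_m,\ c\not\le d\}\tag{5}$$
contains every $b_{m,c}$. It therefore contains every element of $K_c$, and so it equals $K_c$.

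*Definition of $g$.* Identify $\omega$ computably with the set of binary strings. The *code* of a pair $(m,d)$ with $d\in\Delta_m$ is the string $\sigma$ of length $m+1$ such that $\sigma(l)=1$ exactly when $c_l\not\le d$. Distinct pairs have distinct codes, since $d$ is the join of those $c_l$, $l\le m$, that lie below it.

If $\sigma$ is the code of $(m,d)$, let $u_\sigma$ be a process in the class $f(a_{m,d})$. If $\sigma$ is not a code, let $u_\sigma=o$. Let $w$ be the sum of the processes $u_\sigma$. For $m\ge l(c)$, the set
$$S_{c,m}=\{\sigma:|\sigma|>m,\ \sigma(l(c))=1\}$$
is computable. The codes in it are exactly those of the pairs $(m',d)$ with $m'\ge m$ and $c\not\le d$. Let $\theta_m(c)\in\mathcal A$ be the class of $w[S_{c,m}]$, and define
$$g(c)=f(b_{l(c),c})\vee\theta_{l(c)}(c).$$

*Verification.* Since the elements (5) generate $K_c$, Lemma 4.5(a),(b) shows that $f(b)\le g(c)$ for all $b\in K_c$. Together with Lemma 4.5(c), this gives the formula for $\mathrm{Tr}(g(c))$.

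For $m\ge l(c)$, the set $S_{c,l(c)}\setminus S_{c,m}$ is finite. Hence $g(c)=f(b^*)\vee\theta_m(c)$ for some $b^*\in K_c$. Since $f(b)\le g(c)$ for all $b\in K_c$, we get
$$g(c)=f(b)\vee\theta_m(c)\quad\text{for all sufficiently large }b\in K_c.\tag{6}$$
Here "sufficiently large" means above $b^*$, which depends on $c$ and $m$.

If $c\in K$ and $m\ge l(c)$, then $c\le k_{m'}\le d$ for all $m'\ge m$ and $d\in\Delta_{m'}$. So $S_{c,m}$ contains no codes, and $\theta_m(c)=0$. Taking $b=c$ in (6) gives $g(c)=f(c)$.

Finally, let $c,c'\in J$ and $m\ge l(c),l(c'),l(c\vee c')$. We have $c\vee c'\not\le d$ if and only if $c\not\le d$ or $c'\not\le d$. So $S_{c\vee c',m}$ and $S_{c,m}\cup S_{c',m}$ contain the same codes. By Lemma 4.5(b),(d),
$$\theta_m(c\vee c')=\theta_m(c)\vee\theta_m(c').$$
By distributivity, every element of $K_{c\vee c'}$ has the form $b\vee b'$ with $b\in K_c$ and $b'\in K_{c'}$. We can therefore choose $b$ and $b'$ such that (6) holds for each of the pairs $(c,b)$, $(c',b')$ and $(c\vee c',b\vee b')$. It follows that $g(c\vee c')=g(c)\vee g(c')$. ∎

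**Proposition 5.3.** *Let $L$ be a locally countable distributive upper semilattice with $|L|\le\mathfrak c$. There is a homomorphism $f:L\to\mathcal A$ such that $\mathrm{Tr}(f(a))\subseteq\mathrm{Tr}(f(b))$ implies $a\le b$.*

*Proof.* Write $L=\{p_\alpha:\alpha<\kappa\}$ with $\kappa\le\mathfrak c$. Let $L_\alpha$ be the ideal generated by $\{p_\beta:\beta<\alpha\}$, with $L_0=\{0\}$. Put
$$J^\alpha=\{c\in L:c\le p_\alpha\},\qquad K^\alpha=J^\alpha\cap L_\alpha.$$
Then $J^\alpha$ is countable and distributive, and $L_{\alpha+1}=\{a\vee c:a\in L_\alpha,\ c\in J^\alpha\}$.

Choose pairwise almost disjoint infinite sets $X^\alpha\subseteq\omega$, for $\alpha<\kappa$. Apply Lemma 5.1 to $J^\alpha$, $K^\alpha$ and $X^\alpha$, obtaining $\gamma^\alpha$ and the sets $X^\alpha_c$. For $a\in L$, define
$$\mathcal I_a=\langle X^\alpha_c:\alpha<\kappa,\ c\in J^\alpha,\ c\le a\rangle.$$
By distributivity and Lemma 5.1(1), $\mathcal I_{a\vee b}=\mathcal I_a\vee\mathcal I_b$.

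We define a homomorphism $f$ on $L_\alpha$ by recursion, maintaining $\mathrm{Tr}(f(a))=\mathcal I_a$. We start with $f(0)=0$ and take unions at limit stages.

Given $f$ on $L_\alpha$, let $g:J^\alpha\to\mathcal A$ be the extension of $f\upharpoonright K^\alpha$ provided by Lemma 5.2. Put $h(c)=g(c)\vee\gamma^\alpha(c)$. Then $h$ is a homomorphism that agrees with $f$ on $K^\alpha$, and
$$\mathrm{Tr}(h(c))=\langle X^\alpha_c\rangle\vee\bigvee\{\mathcal I_b:b\in K^\alpha,\ b\le c\}.$$
This ideal is contained in $\mathcal I_c$. To see that it equals $\mathcal I_c$, consider a generator $X^\beta_b$ with $b\in J^\beta$ and $b\le c$.

- If $\beta<\alpha$, then $b\in K^\alpha$ and $X^\beta_b\in\mathcal I_b$.
- If $\beta=\alpha$, then $X^\beta_b\subseteq X^\alpha_c$.
- If $\beta>\alpha$, then $b\in K^\beta$ and $X^\beta_b=\emptyset$.

Extend $f$ to $L_{\alpha+1}$ by setting $f(a\vee c)=f(a)\vee h(c)$ for $a\in L_\alpha$ and $c\in J^\alpha$. To check that this is well defined, suppose that $a\vee c\le a'\vee c'$ with $a'\in L_\alpha$ and $c'\in J^\alpha$. Write $a=a_1\vee a_2$ and $c=c_1\vee c_2$, where $a_1,c_1\le a'$ and $a_2,c_2\le c'$. Then $a_2,c_1\in K^\alpha$, so
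$$f(a)\vee h(c)=f(a_1)\vee h(a_2)\vee f(c_1)\vee h(c_2)\le f(a')\vee h(c').$$
Thus the extension is a well-defined homomorphism, and its trace at $a\vee c$ is $\mathcal I_a\vee\mathcal I_c=\mathcal I_{a\vee c}$.

It remains to show that $\mathcal I_a\subseteq\mathcal I_b$ implies $a\le b$. Assume $\mathcal I_a\subseteq\mathcal I_b$. We prove by induction on $\alpha\le\kappa$ that every element of $L_\alpha$ below $a$ is below $b$. Only the successor step needs an argument, and there it suffices to treat $c\in J^\alpha$ with $c\le a$.

For such $c$ we have $X^\alpha_c\in\mathcal I_b$. Since $X^\alpha$ is almost disjoint from every other $X^\beta$, there is $d\in J^\alpha$ with $d\le b$ and $X^\alpha_c\subseteq^*X^\alpha_d$. By Lemma 5.1(3) and distributivity, $c=d'\vee k$ for some $d'\le d$ and $k\in K^\alpha$. Now $k\in L_\alpha$ and $k\le a$, so $k\le b$ by induction. Hence $c\le b$. ∎

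**Theorem 5.4.** *Let $L$ be a locally countable distributive upper semilattice with $|L|\le\mathfrak c$. There are sets $A_a$, for $a\in L$, such that $A_{a\vee b}\equiv_mA_a\oplus A_b$, and such that $A_a\le_eA_b$ implies $a\le b$.*

*Proof.* Take $f$ from Proposition 5.3. Choose a process $u_a$ in the class $f(a)$, and put $A_a=E(u_a)$, using the schedule of Section 4.3. The first assertion follows from Observation 4.7. If $A_a\le_eA_b$, then $\mathrm{Tr}(u_a)\subseteq\mathrm{Tr}(u_b)$ by Theorem 4.9, and so $a\le b$. ∎

**Proposition 5.5.** *It is consistent with ZFC that some locally finite lattice of size $\mathfrak c$ has no join-preserving embedding into $\mathcal D_e$.*

*Proof.* Add $\aleph_2$ Cohen reals to a model of GCH. In the extension $\mathfrak c=\aleph_2$. By a theorem of Kunen [10], the set $\{(\alpha,\beta):\alpha<\beta<\omega_2\}$ is there not in the $\sigma$-algebra generated by the rectangles $X\times Y$ with $X,Y\subseteq\omega_2$.

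Take distinct symbols $d$, $a_\alpha$ and $b_\alpha$, for $\alpha<\omega_2$. Let $L$ consist of those finite sets of symbols that contain $d$ whenever they contain $a_\alpha$ and $b_\beta$ with $\alpha<\beta$. Under inclusion, $L$ is a locally finite lattice of size $\aleph_2$.

A join-preserving embedding of $L$ would give sets $D$, $A_\alpha$ and $B_\beta$ such that
$$D\le_eA_\alpha\oplus B_\beta\iff\alpha<\beta.$$
The set $\{(A,B):D\le_eA\oplus B\}$ is Borel in $2^\omega\times2^\omega$. Its preimage under $(\alpha,\beta)\mapsto(A_\alpha,B_\beta)$ therefore lies in the $\sigma$-algebra generated by the rectangles. This contradicts Kunen's theorem. ∎

### 5.2. Partial orders

**Theorem 5.6.** *Let $P$ be a locally countable partial order with $|P|\le\mathfrak c$. There are sets $A_p$, for $p\in P$, satisfying $(\ast)$.*

*Proof.* Let $L$ consist of the downward closures of finite subsets of $P$, with union as join. Then $|L|\le\mathfrak c$. Each member of $L$ is a countable set and has countably many finite subsets, so $L$ is locally countable.

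If $a\subseteq b\cup c$ in $L$, divide a finite generating set of $a$ into a part inside $b$ and a part inside $c$. This shows that $L$ is distributive.

The map $p\mapsto\{q:q\le p\}$ embeds $P$ into $L$. Now apply Theorem 5.4, noting that $a\le b$ gives $A_a\le_mA_a\oplus A_b\equiv_mA_b$. ∎

**Corollary 5.7.** *Sacks's conjecture holds if and only if the partial order $\mathcal D_e$ embeds into $\mathcal D_T$.*

*Proof.* The conjecture applies to $\mathcal D_e$. Conversely, an embedding of $\mathcal D_e$ into $\mathcal D_T$ can be composed with the embeddings of Theorem 5.6. ∎

### 5.3. Borel embeddings

As in [5], a Borel partial order is a Borel set $P\subseteq2^\omega$ with a Borel order relation. Borel maps into $\mathcal P(\omega)$ refer to the Cantor topology.

**Theorem 5.8.** *Let $P$ be a well-founded locally countable Borel partial order. There is a Borel map $p\mapsto A_p$ satisfying $(\ast)$.*

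*Proof.* For $p\in2^\omega$, let $X^p\subseteq\omega$ be the set of codes of initial segments of $p$. These sets are infinite and pairwise almost disjoint. Define $z_p(s)=(\{1\},\{1\})$ if $s\in X^p$, and $z_p(s)=(\{1\},\emptyset)$ otherwise. Then $z_p$ is a process with trace $\langle X^p\rangle$.

By the Lusin–Novikov theorem [6, Theorem 18.10], there are Borel maps $\pi_n:P\to P$ with $\{\pi_n(p):n\in\omega\}=\{q:q\le p\}$. By well-founded recursion, let $u_p$ be the sum of the sequence $z_p,v_0,v_1,\dots$, where $v_n=u_{\pi_n(p)}$ if $\pi_n(p)<p$, and $v_n=o$ otherwise.

By Lemma 4.5, $q\le p$ implies $u_q\preceq u_p$, and by induction
$$\mathrm{Tr}(u_p)=\langle X^q:q\le p\rangle.$$
If $p\not\le q$, then $X^p\in\mathrm{Tr}(u_p)\setminus\mathrm{Tr}(u_q)$. So the sets $A_p=E(u_p)$ satisfy $(\ast)$, by Observation 4.7 and Theorem 4.9.

A well-founded Borel relation has countable rank [6, Theorem 31.1]. Let $P_\alpha$ be the set of points of rank less than $\alpha$. We have $p\in P_{\alpha+1}$ if and only if $\pi_n(p)\in P_\alpha\cup\{p\}$ for every $n$. Since the sum is a Borel operation, induction on countable $\alpha$ shows that $P_\alpha$ is Borel and that $p\mapsto u_p$ is Borel on $P_\alpha$. Finally, each bit of $E(u)$ depends on at most one term of $u$, so $E$ is continuous. ∎

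### 5.4. Quasi-minimality

**Theorem 5.9.** *Let $\mathcal T$ be a countable collection of represented Hausdorff cb$_0$ spaces. The schedule can be chosen so that the following holds for every process $v$. If $A\le_eE(v)$, and $A$ is cototal or equals $\mathrm{Nbase}(x)$ for some $x\in\mathcal X\in\mathcal T$, then $A$ is c.e. In particular, this applies to the sets in Theorems 5.4, 5.6 and 5.8.*

*Proof.* Enumerate $\mathcal T$ as $\mathcal X_0,\mathcal X_1,\dots$. In round $s$, add two further steps for each pair $(e,\tau)$. They use only raising and lowering, so Lemma 4.8 and Theorem 4.9 still hold.

*Step 3.* For each $k\le s$ in turn, put $W=\Gamma_e(B_\tau\cup\top_N)$. Ask whether there is a finite $F\subseteq W$ such that no $y\in\mathcal X_k$ satisfies $F\subseteq\mathrm{Nbase}(y)\subseteq W$. If so, raise for one such $F$.

*Step 4.* For each $k\le s$ in turn, put $W_n=\Gamma_e(B_\tau\cup\top_n)$ for $n\ge N$. These sets decrease with $n$; let $W_\infty$ be their intersection.

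- If some $\langle i,F\rangle\in\Gamma_k$ satisfies $(F\cup\{i\})\cap W_\infty=\emptyset$, lower until an $n$ with $(F\cup\{i\})\cap W_n=\emptyset$.
- Otherwise, if $W_N\ne W_\infty$, raise for $\{i\}$, where $i$ is some element of $W_N\setminus W_\infty$.

The sets $W$ and $W_N$ are c.e., because $B_\tau\cup\top_N$ is computable. Now let $A=\Gamma_e(E(v))$. Given $k$, we consider a round $s\ge e,k$ that sees $v$, and the steps for $k$ and $(e,\tau)$, where $\tau=(v(0),\dots,v(s))$.

Suppose that $A=\mathrm{Nbase}(x)$ with $x\in\mathcal X_k$. By (2), $A\subseteq W$. Step 3 found no set $F$, since otherwise we would have $F\subseteq\mathrm{Nbase}(x)\subseteq W$.

Assume that there is $i\in W\setminus A$. Since $\{i\}$ did not qualify as $F$, some point $y$ satisfies $i\in\mathrm{Nbase}(y)\subseteq W$, and $y\ne x$. As $\mathcal X_k$ is Hausdorff, there is a finite $F\subseteq\mathrm{Nbase}(x)\cup\mathrm{Nbase}(y)\subseteq W$ with $\bigcap_{j\in F}\beta_j=\emptyset$. This $F$ would have qualified, a contradiction. Hence $A=W$, and $A$ is c.e.

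Suppose next that $A=\Gamma_k(A^{\mathsf c})$. The first alternative of Step 4 did not apply, since it would give $i\in\Gamma_k(A^{\mathsf c})\setminus A$. Since $B_\tau\subseteq E(v)$, Lemma 4.8 gives $W_\infty\subseteq A$.

Conversely, let $i\in A$. There is $\langle i,F\rangle\in\Gamma_k$ with $F\cap A=\emptyset$, and so $F\cap W_\infty=\emptyset$. As the first alternative failed, $i\in W_\infty$. Thus $A=W_\infty$.

The second alternative would have put an element outside $W_\infty$ into $A$, so it did not apply either. Hence $A=W_N$, and $A$ is c.e. ∎

**Remark 5.10.** Lutz and Siskind [12] proved that a set of reals that contains a perfect set and is countably directed under $\le_T$ is cofinal in $\mathcal D_T$. The coding behind this result is the source of the obstacle in [5], and the result fails for $\le_e$. The family of all points $E(u)$ is countably directed by Lemma 4.5, and it contains the perfect set $\{E(z_p):p\in2^\omega\}$. Yet by Theorem 5.9 it bounds no nonzero total degree.

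## 6. Open Questions

### Major questions

Theorem 5.6 uses a well-ordering of $P$, and Theorem 5.8 avoids it only for well-founded orders.

**Question 1.** Does every locally countable Borel partial order have a Borel embedding into enumeration reducibility?

Our proof depends on the specialization order, which is trivial in a $T_1$ space. By Theorem 5.9, the degrees it produces lie outside the cototal degrees.

**Question 2.** Does ZFC prove that every locally countable partial order of size continuum embeds into the cototal degrees? Does Theorem 5.8 hold for the cototal degrees?

### Minor questions

The lattice in Proposition 5.5 carries a single relation that no Borel set can represent.

**Question 3.** Suppose that a locally countable upper semilattice is Borel, with a Borel join operation. Must it have a join-preserving embedding into $\mathcal D_e$?
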